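\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=30truemm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\title[A short proof of semistable reduction]{A short proof of semistable reduction for complex analytic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\DD{\mathbb D}
\def\OO{\mathcal O}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Bx}{Box}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\TV}{TV}

\begin{document}

\begin{abstract}
The semistable reduction theorem for projective morphisms of complex analytic spaces, including its polyhedral part, is deduced directly from functorial resolution of singularities.
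\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Resolution of singularities replaces a variety by a smooth one.
Semistable reduction is its counterpart for a family $f\colon X\to B$: after an alteration of the base and a modification of the total space, $f$ should locally be a product of normal crossing degenerations.
Over a curve this was achieved in \cite{KKMS}.
For algebraic families in characteristic $0$ over bases of any dimension, Abramovich and Karu \cite{AK} proved a weak form and reduced the rest to a polyhedral problem, which Adiprasito, Liu and Temkin \cite{ALT} solved.
Enokizono and Hashizume \cite{EH} then obtained the analytic theorem.
We give a simpler proof of their result.

\begin{thm}[{\cite[Theorem~1.1]{EH}}; see Theorem~\ref{main} for the full statement]\label{intro}
Let $B$ be an analytic variety projective over a Stein space, $K\subseteq B$ a compact set, and $f\colon X\to B$ a projective surjective morphism from an analytic variety.
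Over a neighbourhood of $K$, there are a projective alteration $B'\to B$ and a projective modification $X'$ of the main part of $X\times_BB'$ such that $X'$ and $B'$ are smooth and $X'\to B'$ is semistable.
\end{thm}

A morphism $f\colon (X,D)\to(B,E)$ of manifolds with simple normal crossing divisors is called {\em semistable} if, in suitable coordinates $(x_j)$ at any given point and $(t_1,\ldots,t_m)$ at its image,
$$
f^*t_i=\prod_{j\in J_i}x_j,\qquad E=\{t_1\cdots t_k=0\},\qquad D=\Big\{\prod_{j\in J_0\cup\cdots\cup J_k}x_j=0\Big\}.
$$
Here $J_0,\ldots,J_m$ are disjoint and $|J_i|=1$ for $i>k$.
Such a morphism is in particular toroidal.

The proof in \cite{EH} first establishes analytic stable reduction for curves, using an extension theorem of de Jong and Oort.
It then runs the induction of \cite{AK}, with Galois alterations and torific ideals, to make $f$ toroidal.
A second argument, due to Abramovich \cite[Subsection~4.5]{EH}, obtains Theorem~\ref{intro} by applying the algebraic weak semistable reduction theorem over a Hilbert scheme.
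Another approach to toroidal reduction is the relative principalization algorithm of \cite{ATW}.
Each of these routes needs \cite{ALT} to reach semistability.

The proof below uses none of these results.
Apart from textbook facts on complex spaces and toric varieties, its only input is the functorial form of Hironaka's theorem.
It has two main steps.

The first is toroidal reduction.
Vector fields lift to a functorial resolution.
So it is enough to find a normal model of $X$, however singular, to which the logarithmic vector fields of the base lift locally.
Belyi's polynomial trick reduces this to a family of punctured lines, where the lift is given by the single formula \eqref{lift}.

The second is the polyhedral theorem.
The usual star subdivisions lower the indices of cones, but they create multiple components in the fibers.
If each cone has at most one ray responsible for this, the damage can be repaired by adjoining the coordinates to the base one at a time (Lemma~\ref{repair}).
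At each stage one only has to cut an interval into pieces.

Several ideas are borrowed.
The use of Belyi's trick \cite{Bel} in families is due to Bogomolov and Pantev \cite{BP}, who applied it to resolution of singularities; their argument is the closest predecessor of the first step.
The lifting of vector fields to resolutions is known \cite{GKK}, and lifting along the nearest of several graphs is familiar from Lipschitz stratifications \cite{Par}.
In the second step, box points go back to Waterman \cite[Chapter~III]{KKMS} and are also the basis of \cite{HPPS} and \cite{ALT}, while Lemma~\ref{chimney} is a version for fans of the chimney construction in \cite{HPPS}.
The passage from fans back to spaces follows \cite{AK} and \cite{EH} and uses Kawamata's covering \cite{Kaw}.
Our contribution is to carry bounded lifts of vector fields through the induction in place of toroidal models, and to replace the triangulations of Cayley polytopes in \cite{ALT} by Lemma~\ref{repair}.
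We do not obtain the additional functoriality statements of \cite{ALT} and \cite{ATW}.

Section~\ref{sec2} collects conventions and three elementary lemmas.
Section~\ref{sec3} proves the polyhedral theorem.
Section~\ref{sec4} proves toroidal reduction and then the main theorem.

\section{Preliminaries}\label{sec2}

Complex spaces are reduced, Hausdorff, second countable and, except for analytic subsets, of pure dimension.
A {\em variety} is an irreducible space.
A {\em modification} is a proper bimeromorphic morphism, and an {\em alteration} is a proper, surjective, generically finite morphism.
We use normalization, Stein factorization, the proper mapping theorem and the Riemann extension theorems without comment; see \cite{GR}.

\begin{rem}[Shrinking]\label{shrink}
Fix a Stein space $S$ and a Stein compact subset $W$, that is, a compact set with a basis of Stein neighbourhoods.
{\em Shrinking} means restricting everything over a smaller, relatively compact, Stein neighbourhood of $W$.
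For spaces proper over $S$, a composite of projective morphisms is projective after shrinking.
By Cartan's Theorem~A, a space projective over $S$ embeds in some $S\times\PP^\ell$ after shrinking.
Any $S$-morphism between spaces projective over $S$ is projective.

Shrinking can make a variety reducible.
Only finitely many components meet the inverse image of $W$, and the others disappear on shrinking again.
We may therefore treat the components of the base $B$ separately.
All other spaces are allowed to be reducible.
The property of $f\colon X\to B$ that we need, and that survives shrinking, is that every component of $X$ maps onto a component of $B$.

For an alteration $B'\to B$, the {\em main part} of $X\times_BB'$ is the union of its components that map onto components of $B'$.
If the general fiber of $f$ is irreducible, there is exactly one of these over each component of $B'$.
In any case, statements about smooth varieties follow from ours by taking connected components of $B'$ and $X'$.
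\end{rem}

\subsection{Logarithmic vector fields}

An {\em snc pair} $(X,D)$ is a manifold with a locally finite sum $D=\sum_vD_v$ of smooth divisors meeting transversally.
The $D_v$ may be disconnected.
These pairs are the non-singular strict toroidal pairs of \cite{EH}.

A {\em vector field} on a complex space is a $\C$-derivation of its structure sheaf.
It is {\em tangent} to an analytic subset if it preserves the ideal of that subset.
On an snc pair $(X,D)$, the vector fields tangent to $D$ are called {\em logarithmic}.
We say that $\eta$ {\em lifts} $\xi$ along a morphism $f$ if $\eta(f^*h)=f^*(\xi h)$ for all local functions $h$.

\begin{thm}[Functorial resolution; {\cite[Theorems~1.1.11 and 1.1.13]{Tem}}, see also \cite{BM}]\label{resol}
To each complex space $Y$ with a nowhere dense analytic subset $D\supseteq\Sing Y$ one can assign a modification $\rho\colon\widetilde Y\to Y$ with the following properties.
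It is an isomorphism over $Y\setminus D$, it is projective over relatively compact open sets, and $(\widetilde Y,\rho^{-1}(D))$ is an snc pair.
The assignment commutes with smooth morphisms, in particular with open embeddings and with taking the product with a disc $\DD$.
\end{thm}

We call $(\widetilde Y,\rho^{-1}(D))$ {\em the resolution} of $(Y,D)$.

\begin{lem}[cf.\ \cite{GKK}]\label{flow}
A vector field on an open subset of $Y$ which is tangent to $D$ lifts to a logarithmic vector field on the inverse image of that subset in $\widetilde Y$.
\end{lem}

\begin{proof}
A lift is unique, so the question is local on $Y$.
Embed $Y$ in a polydisc and extend the field.
The extension preserves the ideals of $Y$ and $D$, so its flow $\Phi_s$ preserves $Y$ and $D$.
For a small open set $\Omega\subseteq Y$ and a small disc $\DD$, the map $(s,y)\mapsto(s,\Phi_s(y))$ is thus an open embedding of pairs $\DD\times(\Omega,D\cap\Omega)\to\DD\times(Y,D)$.
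By functoriality it lifts to a map $\DD\times\rho^{-1}(\Omega)\to\DD\times\widetilde Y$.
Differentiate at $s=0$.
\end{proof}

\begin{defn}[Log smooth morphism]
A morphism $f\colon(X,D)\to(B,E)$ of snc pairs with $f^{-1}(E)\subseteq D$ is {\em log smooth} if, for each $p\in X$, every germ of a logarithmic vector field at $f(p)$ has a logarithmic lift near $p$.
\end{defn}

It suffices to lift a basis of the logarithmic vector fields.

\begin{lem}\label{logsm}
Let $f\colon(X,D)\to(B,E)$ be log smooth.

\smallskip\noindent
(1) If $(B,E+H)$ is an snc pair, then so is $(X,D+f^*H)$, and $f$ is log smooth between them.

\smallskip\noindent
(2) If $f^*E$ is reduced, then $f$ is semistable.
\end{lem}

\begin{proof}
Let $x_1,\ldots,x_l$ be equations of the components of $D$ at $p$.
Let $t_1,\ldots,t_m$ be coordinates at $f(p)$ with $E=\{t_1\cdots t_k=0\}$.
For $i>k$, a logarithmic lift of $\partial/\partial t_i$ annihilates $dx_1,\ldots,dx_l$ at $p$.
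Hence $x_1,\ldots,x_l,f^*t_{k+1},\ldots,f^*t_m$ are part of a coordinate system.

For (1), take the equations of the components of $H$ among $t_{k+1},\ldots,t_m$.
This shows that $(X,D+f^*H)$ is an snc pair.
A lift of a field tangent to $H$ is tangent to $f^*H$, so $f$ remains log smooth.

For (2), each $f^*t_i$ with $i\le k$ is an invertible function times $\prod_{j\in J_i}x_j$, where the $J_i$ are non-empty and disjoint.
Absorb the invertible function into one $x_j$ with $j\in J_i$, and complete the coordinate system as above.
\end{proof}

\subsection{Finite coverings}\label{cov}

Let $\pi\colon Y'\to Y$ be finite with $Y'$ normal, and let $U\subseteq Y$ be Zariski open with dense inverse image.
Then $\pi_*\OO_{Y'}$ is the sheaf of holomorphic functions on $\pi^{-1}(U)$ that are bounded locally on $Y$.
Thus {\em $Y'$ is determined by its restriction over $U$}.

\begin{lem}[Kawamata's covering \cite{Kaw}]\label{kawamata}
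Let $(B,E)$ be an snc pair projective over $S$, and let $c\ge1$.
After shrinking, there are an snc pair $(B,E+H)$ and a finite surjective morphism $\widehat B\to B$ with the following property.
Over a small coordinate polydisc in which $E+H=\{t_1\cdots t_k=0\}$, the space $\widehat B$ is a disjoint union of copies of the covering given by $t_1^{1/c},\ldots,t_k^{1/c}$.
\end{lem}

\begin{proof}
After shrinking, $E=\sum E_i$ is a finite sum, and there is a line bundle $\mathcal L$ such that each $\mathcal L^{\otimes c}(-E_i)$ is generated by finitely many sections.
Let $H_{i1},\ldots,H_{im}$, with $m=\dim B$, be the divisors of general linear combinations of these sections, and put $H=\sum H_{ij}$.
By Sard's theorem, $(B,E+H)$ is an snc pair.
Let $\widehat B$ be the normalized fiber product of the cyclic coverings of degree $c$ defined by the divisors $E_i+H_{ij}\in|\mathcal L^{\otimes c}|$.

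Take a loop in the polydisc which avoids $E+H$ and has winding numbers $\alpha_i$ and $\beta_{ij}$ around $E_i$ and $H_{ij}$.
A given lift of it is closed if and only if $c$ divides all $\alpha_i+\beta_{ij}$.
For each $i$, one of the $m+1$ divisors $E_i,H_{i1},\ldots,H_{im}$ misses the polydisc and has winding number $0$.
So the condition is that $c$ divides all $\alpha_i$ and all $\beta_{ij}$.
This proves the assertion outside $E+H$, and hence everywhere.
\end{proof}

\section{Semistable reduction for fans}\label{sec3}

Fans are finite and rational.
A subdivision of a fan $\Sigma$ is {\em projective} if it is given by the domains of linearity of a rational piecewise linear function on $|\Sigma|$ that is convex on each cone.
Composites and pullbacks of projective subdivisions are projective.
Star subdivisions are projective; with them one can make a fan simplicial without adding rays, and one can make it non-singular for a given lattice \cite[Section~11.1]{CLS}.

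Call a function $\psi$ on $|\Sigma|$ {\em conewise linear} if it is rational and linear on each cone.
Cutting all cones along $\psi=0$ is a projective subdivision, given by $|\psi|$.
If $\psi\ge0$, its zero set is the support of a subfan.

The aim of this section is the following form of the polyhedral theorem of \cite{ALT}.

\begin{thm}[Semistable reduction for fans]\label{fans}
Let $V$ and $I$ be finite sets and $A\colon\R^V\to\R^I$ a matrix with non-negative integer entries.
Put $N_c=\Z^V\cap A^{-1}(c\Z^I)$.
There are an integer $c\ge1$ and projective subdivisions $\Sigma$ of $\R^V_{\ge0}$ and $T$ of $\R^I_{\ge0}$ such that the following hold.

\smallskip\noindent
(i) $\Sigma$ is non-singular for $N_c$, and $T$ is non-singular for $c\Z^I$.

\smallskip\noindent
(ii) $A$ maps each cone of $\Sigma$ into a cone of $T$, and each primitive ray generator to $0$ or to a primitive ray generator for these lattices.
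\end{thm}

\begin{defn}[Marked fan, cf.\ the stacky fans of \cite{BCS}]
A {\em marked fan} is a simplicial fan $\Sigma$ with a non-zero rational point, called a {\em vertex}, chosen on each ray.
Expanding $z\in|\Sigma|$ in the vertices of a cone containing it gives $z=\sum_vx_v(z)v$, where $x_v(z)=0$ for the vertices outside that cone.
The conewise linear functions $x_v\ge0$ are the {\em coordinates} of $\Sigma$.
A point is {\em integral} if all its coordinates are integers, and $\Sigma(\Z)$ is the set of integral points.
A conewise linear function is {\em integral} if it takes integer values at the vertices.

A linear map of marked fans is {\em simplicial} if it maps each cone into a cone and each vertex to a vertex or to $0$.
A marked fan is {\em non-singular for a lattice $Q$} if $\Sigma(\Z)=|\Sigma|\cap Q$.
This means that it is non-singular in the usual sense and is marked by its primitive generators.
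\end{defn}

\begin{lem}[Chimneys]\label{chimney}
Let $\Pi$ be a marked fan.
Let $\psi$ be a non-negative integral conewise linear function on it, or the constant $\infty$.
Then $\{(p,x)\in|\Pi|\times\R\mid0\le x\le\psi(p)\}$ is the support of a marked fan $\Pi[\psi]$ with the following properties.

\smallskip\noindent
(1) The projection $\Pi[\psi]\to\Pi$ is simplicial.

\smallskip\noindent
(2) A point $(p,x)$ is integral if and only if $p$ is integral and $x\in\Z$.

\smallskip\noindent
(3) $\Pi[\psi]$ is obtained by cutting the inverse images of the cones of $\Pi$ along the graphs of finitely many conewise linear functions on $\Pi$.
\end{lem}

\begin{proof}
For $\psi=\infty$, take the product of $\Pi$ and $\R_{\ge0}$.
Otherwise write $\psi=s_1+\cdots+s_q$ as a sum of coordinates of $\Pi$, with repetitions.
Cut along the graphs of the partial sums $\psi_k=s_1+\cdots+s_k$, where $\psi_0=0$.
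As vertices take the points $(u,h)$, where $u$ is a vertex of $\Pi$ and $h\in\{0,1,\ldots,\psi(u)\}$.

Consider the piece $\{p\in\tau,\ \psi_{k-1}(p)\le x\le\psi_k(p)\}$ over a cone $\tau$.
If $s_k$ vanishes on $\tau$, the piece is the graph of an integral function and has the same coordinates as $\tau$.
If not, it is a simplicial cone whose coordinates are those of $\tau$, with $s_k$ replaced by its two summands $x-\psi_{k-1}$ and $\psi_k-x$.
In both cases its vertices are of the stated form, and (1) and (2) follow.
\end{proof}

\begin{lem}[One bad vertex per cone]\label{repair}
Let $\Sigma$ and $T$ be marked fans, with $T$ non-singular for a lattice $Q$.
Let $A$ be a linear map taking each cone of $\Sigma$ into a cone of $T$ and each vertex into $Q$.
Call a vertex of $\Sigma$ {\em bad} if its image is neither $0$ nor a vertex of $T$, and assume that no cone has two bad vertices.
Then there are $e\ge1$ and marked projective subdivisions $\Sigma'$ and $T'$ such that $T'$ is non-singular for $eQ$, the map $A\colon\Sigma'\to T'$ is simplicial, and
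$$
\Sigma'(\Z)=\Sigma(\Z)\cap A^{-1}(eQ).
$$
\end{lem}

\begin{proof}
Number the vertices $v_1,\ldots,v_m$ of $\Sigma$ so that the bad ones are $v_1,\ldots,v_r$.
Let $x_1,\ldots,x_m$ be the coordinates of $\Sigma$, and let $t_i$ be those of $T$.
With $b_{ij}=t_i(Av_j)\in\Z_{\ge0}$, we have
\begin{equation}\label{linear}
t_i\circ A=\sum_jb_{ij}x_j\quad\text{on }|\Sigma|.
\end{equation}
For $j\le r$, put $\mu_j=\min\{t_i/b_{ij}\mid b_{ij}>0\}$.
Let $e$ be a common multiple of the non-zero $b_{ij}$.
Cut $T$ along the loci where two terms of one of these minima agree, and then make it non-singular for $eQ$.
This gives $T'$, on which all $\mu_j$ are conewise linear and integral.

We build marked fans $\Pi_j$ in $|T|\times\R^j_{\ge0}$, whose points we write as $(t,x_1,\ldots,x_j)$.
Put $\Pi_0=T'$ and $\Pi_j=\Pi_{j-1}[\mu_j]$ for $j\le r$.
Then replace $\Pi_r$ by the subfan on which at most one of $x_1,\ldots,x_r$ is non-zero.
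By the choice of the $\mu_j$, the remainders
$$
\rho_{ij}=t_i-\sum_{k\le j}b_{ik}x_k
$$
are non-negative on $\Pi_j$ for $j=r$.
For $j>r$, put
$$
\Pi_j=\begin{cases}
\Pi_{j-1}[\rho_{i,j-1}]&\text{if $Av_j$ is the $i$-th vertex of $T$},\\
\Pi_{j-1}[\infty]&\text{if $Av_j=0$}.
\end{cases}
$$
In the first case only the $i$-th remainder changes, and it drops by $x_j\le\rho_{i,j-1}$.
In the second case none changes.
So the remainders stay non-negative, integral and conewise linear, and the construction can continue.
By Lemma~\ref{chimney}, the projection $\Pi_m\to T'$ is simplicial, and $(t,x)\in|\Pi_m|$ is integral exactly when $t\in eQ$ and $x\in\Z^m$.

The map $\iota=(A,x_1,\ldots,x_m)$ on $|\Sigma|$ is injective and linear on each cone.
It takes values in $|\Pi_m|$, by \eqref{linear} and the assumption on bad vertices.
For $\sigma\in\Sigma$, the image $\iota(\sigma)$ is the common zero set in $|\Pi_m|$ of all the $\rho_{im}$ and of the $x_j$ with $v_j\notin\sigma$.
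Indeed, if $(t,x)$ is such a zero, then $z=\sum x_jv_j$ lies in $\sigma$, and $Az=t$ because the two points have the same coordinates in $T$.
These functions are non-negative, so $\iota(\sigma)$ is the support of a subfan.

Transporting these subfans by $\iota^{-1}$ gives a marked subdivision $\Sigma'$ of $\Sigma$.
It is simplicial over $T'$ and has the required integral points.
By Lemma~\ref{chimney}~(3), it arises from the pullback of the subdivision $T'$ to $\Sigma$ by successive cuts along conewise linear functions.
Hence it is projective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fans}]
Call $(c,\Sigma,T)$ a {\em partial solution} if $\Sigma$ and $T$ are marked projective subdivisions of the two orthants, $T$ is non-singular for $c\Z^I$, the vertices of $\Sigma$ lie in $N_c$, and $A\colon\Sigma\to T$ is simplicial.

\smallskip\noindent
{\em Step 1. A partial solution exists.}
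By cutting along hyperplanes and resolving, choose a non-singular projective subdivision $T$ in which $A(F)$ is a union of cones for every face $F$ of $\R^V_{\ge0}$.
The pullback of $T$ consists of the cones $F\cap A^{-1}(\tau)$.
The image $A(F)\cap\tau$ of such a cone is a convex union of faces of $\tau$, hence a face.
In particular, each ray of the pullback maps onto a ray of $T$ or to $0$.
Make the pullback simplicial without adding rays, and call the result $\Sigma$.
Mark $T$ by $c$ times its primitive generators.
If $c$ is sufficiently divisible, each ray of $\Sigma$ contains a non-zero point of $\Z^V$ mapping to a vertex or to $0$.
Take these points as vertices.

\smallskip\noindent
{\em Step 2. The induction.}
Given a partial solution, let $\Bx(\sigma)$ be the set of points of $\sigma\cap N_c$ whose coordinates are all less than $1$.
Its elements are the {\em box points} of $\sigma$.
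Their number $\ind\sigma$ is the index in $N_c\cap\operatorname{Span}\sigma$ of the lattice generated by the vertices of $\sigma$.
The index of a face is at most that of the cone.
We must reach a partial solution in which all indices are $1$.

Call a set of non-zero box points {\em sparse} if no cone contains two of its elements.
For $n\ge2$ and $r\ge0$, consider the condition
\begin{quote}
$(*)_{n,r}$\quad all indices are at most $n$, and there are sparse sets $\Lambda_1,\ldots,\Lambda_r$ whose union meets every cone of index $n$.
\end{quote}
If all indices are at most $n$, then $(*)_{n,r}$ holds for some $r$, since singletons are sparse.
Condition $(*)_{n,0}$ says that all indices are less than $n$.
So it suffices to pass from $(*)_{n,r}$ to $(*)_{n,r-1}$.

\smallskip\noindent
{\em Step 3. Removing $\Lambda_r$.}
Let $\Sigma^*$ be the star subdivision of $\Sigma$ at the points of $\Lambda_r$, with these points as new vertices.
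Explicitly, a cone $\sigma$ containing $w\in\Lambda_r$ is divided into the cones obtained by substituting $w$ for one vertex $v$ with $x_v(w)>0$.
(If $w$ lies on a ray, this only moves a vertex.)
Such a cone has index $x_v(w)\ind\sigma<n$ with respect to $N_c$.
Hence every cone of $\Sigma^*$ of index $n$ is an unchanged cone of $\Sigma$ that misses $\Lambda_r$, and so has a box point in some $\Lambda_k$ with $k<r$.

Only points of $\Lambda_r$ can be bad vertices of $\Sigma^*$.
Lemma~\ref{repair} therefore gives a partial solution $(ce,\Sigma',T')$ such that $\Sigma'$ subdivides $\Sigma^*$ and
\begin{equation}\label{intpts}
\Sigma'(\Z)=\Sigma^*(\Z)\cap N_{ce}.
\end{equation}
Let $\theta\colon|\Sigma^*|\to|\Sigma^*|$ replace each coordinate of $\Sigma^*$ by its fractional part.
For cones $\sigma'\subseteq\sigma^*$ of $\Sigma'$ and $\Sigma^*$, it induces a map
$$
\theta\colon\Bx(\sigma')\longrightarrow\Bx(\sigma^*),
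$$
where box points are taken in $N_{ce}$ and $N_c$ respectively.
This map is injective.
Indeed, suppose that $\theta(z_1)=\theta(z_2)$, and let $s$ be the sum of the vertices of $\sigma'$.
Then $s+z_1-z_2$ is a point of $\sigma'$ whose coordinates in $\sigma'$ lie strictly between $0$ and $2$.
It is integral by \eqref{intpts}, so it equals $s$.

Thus all indices of $\Sigma'$ are at most $n$.
For $k<r$, let $\Lambda'_k$ be the set of box points $z$ of $\Sigma'$ with $\theta(z)\in\Lambda_k$.
It is sparse, because $\theta$ is injective on each $\Bx(\sigma')$ and each $\sigma^*$ lies in a cone of $\Sigma$.
If $\ind\sigma'=n$, then $\ind\sigma^*=n$ and the displayed map is bijective, so $\sigma'$ meets some $\Lambda'_k$.
This proves $(*)_{n,r-1}$ for $(ce,\Sigma',T')$.
\end{proof}

\section{Proof of the main theorem}\label{sec4}

\subsection{Toroidal reduction}

We prove toroidal reduction in the following log smooth form.

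\begin{thm}[Toroidal reduction]\label{toroidal}
Let $f\colon X\to B$ be a projective surjective morphism of varieties, with $B$ projective over $S$, and let $Z\subsetneq X$ be an analytic subset.
After shrinking, there are projective modifications $X_1\to X$ and $B_1\to B$ and a log smooth morphism $(X_1,D)\to(B_1,E)$ over $f$.
Moreover, $X_1\setminus D$ and $B_1\setminus E$ map isomorphically onto Zariski open subsets of $X\setminus Z$ and $B$.
\end{thm}

In the preparations for the proof, $B$ is any variety and no shrinking takes place.
A {\em space over $B$} is a proper morphism $f\colon X\to B$ mapping every component of $X$ onto $B$.

\begin{defn}[Good open set]
Let $B^\circ\subseteq B$ be a smooth dense Zariski open set, and let $(B_1,E)$ be the resolution of $(B,B\setminus B^\circ)$.
Let $X$ be a space over $B$, and let $U\subseteq f^{-1}(B^\circ)$ be a smooth dense Zariski open subset of $X$.
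A {\em unit} is a meromorphic function on $X$ that is holomorphic and nowhere zero on $U$.
A list of units $u=(u_1,\ldots,u_\ell)$ defines a map
$$
q=(f,u)\colon U\longrightarrow M^\circ=B^\circ\times(\C^*)^\ell\ \subseteq\ M=B_1\times(\PP^1)^\ell.
$$
We call $(U,u)$ {\em good} if the following hold.

\smallskip\noindent
(G1) The map $q\colon U\to M^\circ$ is finite, that is, proper with finite fibers.

\smallskip\noindent
(G2) Let $a\in M$, and let $\xi$ be a germ of a logarithmic vector field of $(B_1,E)$ at the image of $a$.
Then, for some neighbourhood $\Omega$ of $a$, there is a lift $\eta$ of $\xi$ to $q^{-1}(\Omega)$ for which all $\eta(u_k)/u_k$ are bounded.

\smallskip\noindent
We call $U$ {\em good} if this holds for some $B^\circ$ and $u$.
\end{defn}

A good pair has a natural compactification over $B_1$.
Let $\Gamma$ be the normalized graph of $X\dashrightarrow M$, and let $\Gamma\to Y\to M$ be the Stein factorization.
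By (G1), the dense open subset $U$ of $\Gamma$ is closed in the inverse image of $M^\circ$, so it equals that inverse image.
Therefore $Y$ is normal, finite over $M$ and bimeromorphic to $X$.
It contains $U$, and $D_Y=Y\setminus U$ is the inverse image of the divisor $M\setminus M^\circ$.

\begin{lem}[Extension of lifts]\label{extend}
Let $(U,u)$ be good.
A lift $\eta$ as in {\rm(G2)} extends to a vector field tangent to $D_Y$ on the inverse image $Y_\Omega\subseteq Y$ of $\Omega$.
For every unit $w$, the function $\eta(w)/w$ extends holomorphically to $Y_\Omega$.
Consequently, $(U,u)$ remains good when further units are appended to $u$.
\end{lem}

\begin{proof}
Locally, $M$ has coordinates $h_i$ consisting of coordinates on $B_1$ and the functions $u_k^{\pm1}$.
The divisor $M\setminus M^\circ$ has an equation $g$ which is the product of an equation of $E$ and some of the $u_k^{\pm1}$.
The functions $\eta(h_i)$ and $\eta(g)/g$ are locally bounded, hence holomorphic on the normal space $Y$.

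Outside an analytic subset of codimension at least two in $Y$, both $Y$ and $D_Y$ are smooth and the finite map $D_Y\to M$ is an immersion.
Near any remaining point of $D_Y$, write $g=z_1^e$ with $z_1$ an equation of $D_Y$.
Choose $z_2,\ldots,z_d$ among the $h_i$ so that they restrict to coordinates on $D_Y$.
Then $z_1,\ldots,z_d$ are coordinates on $Y$, and
$$
\eta=\frac1e\,\frac{\eta(g)}{g}\,z_1\frac{\partial}{\partial z_1}+\sum_{i\ge2}\eta(z_i)\frac{\partial}{\partial z_i}
$$
is holomorphic and logarithmic.
Here $w$ is a power of $z_1$ times an invertible function, so $\eta(w)/w$ is holomorphic too.
By normality, $\eta(w)/w$ and $\eta(h)$, for any local holomorphic function $h$, extend across the omitted subset.
If $h$ vanishes on $D_Y$, then so does $\eta(h)$, by continuity.

Finally, $\eta(w)/w$ is bounded over any relatively compact subset of $\Omega$.
This gives (G2) for the list $(u,w)$, and (G1) is clearly preserved.
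\end{proof}

We shall use the following observation twice.
Suppose that $w_1,\ldots,w_r$ are units and that all ratios $w_j/w_i$ occur in $u$.
Regard these ratios as coordinates on $M$.
The closed sets $\{|w_j/w_i|\le1\text{ for all }i\}$, for $j=1,\ldots,r$, cover $q(U)$ and hence its closure.
It follows that
\begin{equation}\label{smallest}
\text{locally over $M$, there is $j$ such that $w_j/w_i$ is bounded for all $i$.}
\end{equation}

\begin{lem}[Coverings and punctured lines]\label{ops}
Let $U\subseteq X$ be good.

\smallskip\noindent
(1) Let $X'\dashrightarrow X$ be a meromorphic map of spaces over $B$ which restricts to a finite unramified covering $U'\to U$ on a dense Zariski open set $U'\subseteq X'$.
Then $U'$ is good.

\smallskip\noindent
(2) Let $a_1,\ldots,a_r$, with $r\ge1$, be meromorphic on $X$ and holomorphic on $U$, and suppose that $a_i-a_j$ is a unit for $i\ne j$.
Then
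$$
U'=\{(p,y)\in U\times\C\mid y\ne a_i(p)\text{ for all }i\}\subseteq X\times\PP^1
$$
is good.
\end{lem}

\begin{proof}
For (1), pull back the units and the vector fields.

For (2), we may assume by Lemma~\ref{extend} that $u$ contains all the units $a_i-a_j$.
Put $w_i=y-a_i$, and let $u'$ consist of $u$, the $w_i$ and their ratios.
Since $(p,y)\mapsto(p,w_1,\ldots,w_r)$ is a closed embedding of $U'$ into $U\times(\C^*)^r$, condition (G1) holds.

Let $a'$ be a point of the space $M'$ attached to $u'$, and let $\xi$ be given.
Take $\eta$ as in (G2) at the image of $a'$ in $M$, and take $j$ as in \eqref{smallest} near $a'$.
The lift $\eta'=\eta+\eta(a_j)\,\partial/\partial y$ of $\xi$ satisfies $\eta'(w_j)=0$ and
\begin{equation}\label{lift}
\frac{\eta'(w_i)}{w_i}=\frac{\eta(a_j-a_i)}{a_j-a_i}\Big(1-\frac{w_j}{w_i}\Big)\qquad(i\ne j).
\end{equation}
Both factors are bounded.
So the logarithmic derivatives of the $w_i$, and hence of all members of $u'$, are bounded.
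\end{proof}

\begin{lem}[Belyi's trick \cite{Bel}]\label{belyi}
Let $\mathcal K$ be a field of characteristic $0$, and let $F\in\mathcal K[y]$ be monic.
There is a non-constant monic $\beta\in\mathcal K[y]$ that maps every root of $F\beta'$ in $\overline{\mathcal K}$ into $\mathcal K$.
\end{lem}

\begin{proof}
Use induction on $d=\deg F$.
If $d\le1$, take $\beta=y$.
Otherwise put $F_1=\prod_\gamma(y-F(\gamma))\in\mathcal K[y]$, where $\gamma$ runs over the $d-1$ roots of $F'$ with multiplicity.
Choose $\beta_1$ for $F_1$, and put $\beta=\beta_1\circ F$.
Then $F$ maps each root of $F\beta'=F\cdot F'\cdot(\beta_1'\circ F)$ to $0$ or to a root of $F_1\beta_1'$, and $\beta_1$ maps all of these into $\mathcal K$.
\end{proof}

\begin{prop}[Existence of good open sets]\label{exist}
Let $X$ be a space over $B$ of dimension $\dim B+n$.
Suppose that there is a meromorphic map $g\colon X\dashrightarrow B\times(\PP^1)^n$ over $B$ that is generically finite on each component.
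Then every dense Zariski open set $X^\circ\subseteq X$ contains a good open set.
\end{prop}

\begin{proof}
By the proper mapping theorem for the graph of $g$, there is a nowhere dense analytic subset $R\subseteq B\times(\PP^1)^n$ with smooth complement such that $g$ restricts to a finite unramified covering of this complement by a dense Zariski open subset of $X$ contained in $X^\circ$.
By Lemma~\ref{ops}~(1), it suffices to find a good open subset of $B\times(\PP^1)^n$ that misses $R$.
We use induction on $n$.
If $n=0$, take $B^\circ=B\setminus R$ with the empty list of units.

Let $n>0$.
Put $P=B\times(\PP^1)^{n-1}$, let $\mathcal K$ be its field of meromorphic functions, and let $y$ be the last coordinate.
Finitely many components of $R$ map onto $P$, and they are generically finite over $P$.
On each of them other than $\{y=\infty\}$, the function $y$ satisfies its characteristic polynomial, which has coefficients in $\mathcal K$.
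Let $F$ be the product of these polynomials.
The components of $R$ that do not map onto $P$ lie over a nowhere dense analytic subset.

By Lemma~\ref{belyi}, there are a non-constant monic $\beta\in\mathcal K[y]$, distinct $a_1,\ldots,a_r\in\mathcal K$ with $r\ge1$, and an identity
\begin{equation}\label{divides}
\prod_i(\beta-a_i)^s=F\beta'G,\qquad s\ge1,\quad G\in\mathcal K[y].
\end{equation}
Choose a dense Zariski open set $P^\circ\subseteq P$ on which the $a_i$ and the coefficients of $F$, $\beta$ and $G$ are holomorphic, on which the $a_i$ take distinct values, and for which $R\cap(P^\circ\times\C)\subseteq\{F=0\}$.
By induction, $P^\circ$ contains a good open set $U_0$.
Put
\begin{align*}
U_1&=\{(p,y)\in U_0\times\C\mid y\ne a_i(p)\text{ for all }i\},\\
U_2&=\{(p,y)\in U_0\times\C\mid\beta(p,y)\ne a_i(p)\text{ for all }i\}.
\end{align*}
The map $U_2\to U_1$ given by $\beta$ is finite, because $\beta$ is monic.
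By \eqref{divides}, $F\beta'$ has no zero on $U_2$.
Hence this map is unramified and $U_2$ misses $R$.
By Lemma~\ref{ops}, $U_1$ is good, and therefore so is $U_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{toroidal}]
By Remark~\ref{shrink}, we may assume that $B$ is a variety and that $X\subseteq B\times\PP^\ell$ is a space over $B$.
It has finitely many components, since each of them meets a given compact fiber.
Take general homogeneous coordinates $z_0,\ldots,z_\ell$.
None of them vanishes on a component of $X$, and $(f,z_1/z_0,\ldots,z_n/z_0)$ is generically finite, where $n=\dim X-\dim B$.
Proposition~\ref{exist} gives a good pair $(U,u)$ with $U$ disjoint from $Z\cup\{z_0\cdots z_\ell=0\}$.
By Lemma~\ref{extend}, we may assume that $u$ contains all $z_i/z_j$.

Let $(B_1,E)$ and $Y$ be attached to $(U,u)$.
By \eqref{smallest} with $w_i=z_0/z_i$, near each point of $Y$ there is $j$ such that all $z_i/z_j$ are bounded, hence holomorphic.
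So the inclusion $U\subseteq X$ extends to a modification $Y\to X$.
Let $(X_1,D)$ be the resolution of $(Y,D_Y)$.
By Lemmas~\ref{extend} and \ref{flow}, the morphism $(X_1,D)\to(B_1,E)$ is log smooth.
Since $Y$ is finite over $M$, both $X_1$ and $B_1$ are projective over $S$ after shrinking.
\end{proof}

\subsection{Semistable reduction}

By the {\em exceptional set} of an alteration we mean the set of points at which it is not a local isomorphism.
Remark~\ref{exc} treats the other common convention.

\begin{thm}[Semistable reduction {\cite[Theorem~4.7]{EH}}]\label{main}
Let $S$ be a Stein space and $W\subseteq S$ a Stein compact set.
Let $f\colon X\to B$ be a projective surjective morphism of varieties, with $B$ projective over $S$, and let $Z\subsetneq X$ be an analytic subset.
After shrinking $S$ around $W$, there are a projective alteration $B'\to B$, a projective modification $X'$ of the main part of $X\times_BB'$, and divisors $\Delta_{B'}$ and $\Delta_{X'}$ with the following properties.

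\smallskip\noindent
(i) $(X',\Delta_{X'})$ and $(B',\Delta_{B'})$ are snc pairs.

\smallskip\noindent
(ii) $f'\colon(X',\Delta_{X'})\to(B',\Delta_{B'})$ is semistable.

\smallskip\noindent
(iii) The inverse image of $Z$ and the exceptional set of $X'\to X$ together form a divisor contained in $\Delta_{X'}$.
\end{thm}

\begin{proof}
{\em Step 1. The fans.}
Let $(X_0,Z_0)$ be the resolution of $(X,Z\cup\Sing X)$.
After shrinking, apply Theorem~\ref{toroidal} to $X_0\to B$ and $Z_0$, with the conventions of Remark~\ref{shrink}.
This gives $f_1\colon(X_1,D)\to(B_1,E)$.
Decompose $D$ and $E$ into irreducible components and shrink again.
We get finite sums
$$
D=\sum_{v\in V}D_v,\qquad E=\sum_{i\in I}E_i,\qquad f_1^*E_i=\sum_va_{iv}D_v.
$$
Theorem~\ref{fans} for $A=(a_{iv})$ gives $c$, $\Sigma$ and $T$.
Lemma~\ref{kawamata} for this $c$ gives $H$ and $\widehat B\to B_1$.

Add $H$ to $E$ and $f_1^*H$ to $D$.
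By Lemma~\ref{logsm}~(1), $f_1$ stays log smooth, and $A$ becomes $A\oplus\mathrm{id}$.
Replace $\Sigma$ and $T$ by their products with the new orthant.
The conclusions of Theorem~\ref{fans} still hold, with the same $c$.

\smallskip\noindent
{\em Step 2. The spaces.}
Since $\Sigma$ is projective, it consists of the domains of linearity of $\min_\mu\langle\mu,\cdot\rangle$ for a finite set of vectors $\mu\in\Z^V_{\ge0}$.
Let $X_\Sigma$ be the normalized blowing up of $X_1$ along the ideal $\sum_\mu\OO(-\sum_v\mu_vD_v)$.
Define $B_T\to B_1$ in the same way.

For $p\in X_1$, put $V_p=\{v\mid p\in D_v\}$, and let $\Sigma_p$ be the part of $\Sigma$ in $\R^{V_p}$.
Take a small coordinate polydisc $\Omega$ at $p$ in which $D_v=\{x_v=0\}$ for $v\in V_p$.
Over $\Omega$, the space $X_\Sigma$ is the pullback of the toric modification $\TV(\Sigma_p,\Z^{V_p})\to\C^{V_p}$ along the projection $(x_v)\colon\Omega\to\C^{V_p}$.
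Here $\TV$ denotes the toric variety of a fan and a lattice.
As $A$ maps cones into cones, the ideal defining $B_T$ becomes invertible on $X_\Sigma$.
So $f_1$ lifts to $X_\Sigma\to B_T$.
Let
$$
f'\colon X'=(X_\Sigma\times_{B_1}\widehat B)^{\mathrm{nor}}\longrightarrow B'=(B_T\times_{B_1}\widehat B)^{\mathrm{nor}}
$$
be the induced map of normalizations.
Let $\Delta_{X'}$ and $\Delta_{B'}$ be the reduced inverse images of $D$ and $E$.
After shrinking, $X'$ and $B'$ are projective over $S$.

If a loop in $\Omega\setminus D$ has class $z\in\Z^{V_p}$, its image has winding numbers $Az$ around the $E_i$.
Hence each connected component of the covering of $\Omega\setminus D$ induced by $\widehat B$ corresponds to the subgroup $N_c\cap\Z^{V_p}$.
The finite toric morphism
$$
\TV(\Sigma_p,N_c\cap\Z^{V_p})\longrightarrow\TV(\Sigma_p,\Z^{V_p})
$$
induces the same connected covering.
By the uniqueness in Subsection~\ref{cov}, the part of $X'$ over $\Omega$ is a disjoint union of copies of the pullback of $\TV(\Sigma_p,N_c\cap\Z^{V_p})$.
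This toric variety is non-singular.
The same argument describes $B'$ in terms of $T$ and $c\Z^I$.
This proves (i).

\smallskip\noindent
{\em Step 3. Semistability.}
In these toric charts, the standard local bases of logarithmic vector fields on $X_1$ and $B_1$ lift to such bases on $X'$ and $B'$.
Thus $f'$ is log smooth, because $f_1$ is.

Fix $p'\in X'$ over $p\in X_1$, and a component of $\Delta_{X'}$ through $p'$.
This component corresponds to a primitive ray generator $w\in N_c$ of $\Sigma$.
Along it, $x_v$ vanishes to order $w_v$.
So the local equation $t_i$ of $E_i$ vanishes to order $(Aw)_i$.

Take a toric chart of $B'$ containing $f'(p')$, given by a cone $\tau\in T$ of maximal dimension in the relevant face of the orthant.
Let $u_1,\ldots,u_k\in c\Z^I$ be its primitive generators and $s_1,\ldots,s_k$ the corresponding coordinates.
Then $\Delta_{B'}=\{s_1\cdots s_k=0\}$, and $t_i=\prod_\alpha s_\alpha^{(u_\alpha)_i}$ up to an invertible factor.
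If $n_\alpha\ge0$ is the order of $f'^*s_\alpha$ along our component, it follows that
$$
Aw=\sum_\alpha n_\alpha u_\alpha.
$$
Since $Aw$ is $0$ or a primitive ray generator of $T$, we have $\sum n_\alpha\le1$.
Hence $f'^*\Delta_{B'}$ is reduced, and (ii) follows from Lemma~\ref{logsm}~(2).

\smallskip\noindent
{\em Step 4. The remaining assertions.}
The open set $B'\setminus\Delta_{B'}$ is a finite unramified covering of $B_1\setminus E\subseteq B$, so $B'\to B$ is an alteration.
Likewise
$$
X'\setminus\Delta_{X'}=(X_1\setminus D)\times_B(B'\setminus\Delta_{B'})
$$
is a dense Zariski open subset of the main part of $X\times_BB'$, so $X'$ is a modification of the main part.
Both morphisms are projective by Remark~\ref{shrink}.

The map $X'\setminus\Delta_{X'}\to X$ is a local isomorphism whose image misses $Z$.
Thus the set in (iii) lies in $\Delta_{X'}$.
Since $X'$ is smooth, every point over $\Sing X$ is exceptional.
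The set in (iii) is therefore the union of the inverse image of the divisor $Z_0$ and the zero set of the Jacobian determinant of $X'\to X_0$.
Hence it is a divisor.
\end{proof}

Theorem~\ref{intro} follows by taking $Z=\emptyset$ and letting $W$ be the holomorphically convex hull of the image of $K$ in $S$, which is Stein compact.

\begin{rem}\label{exc}
One may instead define the exceptional set to consist of the points that are not isolated in their fibers.
Then (iii) holds after two small changes in Step~1.
First, normalize $X$; this does not affect the set in question.
Second, before choosing $A$, blow up the strata of $D$ in order of increasing dimension.
Logarithmic vector fields lift to these blowings up, so $f_1$ stays log smooth.
The strict transforms of the old components of $D$ become disjoint.

Let $G\subseteq X_1$ be the union of the inverse image of $Z$ and the exceptional set of $X_1\to X$.
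By Zariski's main theorem the two conventions agree for this map, so $G$ is a divisor by the argument of Step~4.
It contains all intersections of two components of $D$, taken before $f_1^*H$ is added.
Hence $X_\Sigma\to X_1$ is an isomorphism, and $X'\to X_1$ is finite, outside $G$.
Moreover, $X'\to X_1$ is open near any point that is isolated in its fiber, so every point of $X'$ over an exceptional point of $X_1$ is exceptional over $X$.
The set in (iii) is therefore the inverse image of $G$, which is a divisor contained in $\Delta_{X'}$.
\end{rem}

\end{document}
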